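\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Similar}{\textsc{Similar}}
\newcommand{\algbox}[2]{\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
#1\par\smallskip\hrule\smallskip #2\end{minipage}}\end{center}}
\setlist{itemsep=1pt,topsep=3pt}

\title{Short Proofs for Robust Clustering Oracles and\\
Local Reconstruction of Cluster Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

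\begin{document}
\maketitle

\begin{abstract}
A noisy clusterable graph is made of a few sparsely interconnected expanders, some of whose internal edges have been changed by an adversary. Peng gave a sublinear time clustering oracle and a local reconstructor for such graphs, and derived both from a local mixing theorem for random walks. The proof combines the structure of the bottom eigenvectors, an induced Markov chain, stopping rules and reduced collision probabilities.

We give short proofs that use none of these tools. The reconstruction theorem and the mixing theorem are obtained in stronger forms. The oracle theorem is obtained with all its guarantees except one bound on outer conductance, which we show to be false and replace by a correct bound.

The oracle and the mixing theorem rest on one double counting lemma: an averaged random walk, started anywhere, is almost constant on every induced expander. The reconstructor needs no random walks and, for constant parameters, answers queries in polylogarithmic time.
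\end{abstract}

\section{Introduction}

Graph clustering asks for a division of the vertices into groups that are well connected inside and poorly connected to each other. When the graph is too large to read, one would like to find the group of a given vertex by looking at a small part of the graph. Spectral methods do this well on clean inputs. They are fragile under noise, because isolating a handful of vertices already destroys the eigenvalue gap on which they rely.

Extending work of Kale, Peres and Seshadhri~\cite{KPS13} on noisy expanders, Peng~\cite{Pen20} studied two questions about noisy inputs. \emph{Can we label almost all vertices correctly, in sublinear time per vertex?} And \emph{can we give fast access to a nearby graph that is clusterable?} Both were answered positively, by way of a theorem on local mixing of random walks. We reprove the three theorems, with one necessary correction. Apart from standard tail bounds, their proofs use a single outside result, the Gabber--Galil expander.

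\subsection{Basic Definitions}

\paragraph{Conductance based clustering.}
Throughout, $G=(V,E)$ has $n\ge2$ vertices and maximum degree at most a constant $d$, and the $i$-th neighbor of a vertex can be looked up in constant time. Write $e(X,Y)$ for the number of edges of $G$ between disjoint sets $X$ and $Y$, and put
\[
\phi_G(X)=\frac{e(X,V\setminus X)}{d|X|},\qquad
\phi(G)=\min_{0<|X|\le n/2}\phi_G(X).
\]
A one-vertex graph has conductance $1$ by convention. A nonempty set $C$ is a \emph{$(\phi,\psi)$-cluster} if its \emph{inner conductance} $\phi(G[C])$ is at least $\phi$ and its \emph{outer conductance} $\phi_G(C)$ is at most $\psi$.

\begin{definition}
A graph is \emph{$(k,\phi,\psi)$-clusterable} if its vertex set splits into at most $k$ sets that are $(\phi,\psi)$-clusters.
\end{definition}

\begin{definition}
Let $G^*$ be $(k,\phi,\psi)$-clusterable, and fix such a splitting, whose parts we call the \emph{planted clusters}. An \emph{$\eps$-perturbation} of $G^*$ is a graph of maximum degree at most $d$ that differs from $G^*$ in at most $\eps dn$ edges, each having both ends in one planted cluster.
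\end{definition}

\subsection{Problem Formalizations and Main Results}

The random bits of our algorithms lie on a read-only tape that is fixed before the first query. Logarithms are to base $2$. Theorems~\ref{thm:oracle}, \ref{thm:recon} and~\ref{thm:mix} correspond to the theorems with the same numbers in~\cite{Pen20}.

\paragraph{Robust clustering oracle.}
On the query \textsc{WhichCluster}$(v)$, an oracle returns either a label in $\{1,\dots,h\}$ or \textbf{Outlier}. The queries \textsc{IsOutlier} and \textsc{SameCluster} are answered by one or two such calls. Let $P_i$ be the set of vertices with label $i$, and let $B$ be the set of outliers.

\begin{theorem}[Robust Clustering Oracle]\label{thm:oracle}
Let $k\ge1$, $\phi\in(0,1)$, $\eps\in[\Omega(\phi/n),1]$ and $\psi\le\eps\phi/\log n$. Given $n,d,k,\phi,\eps$ and access to an $\eps$-perturbation $G$ of a $(k,\phi,\psi)$-clusterable graph, one can build an oracle with the following properties.
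\begin{enumerate}
\item Preprocessing, and each query, take time $\sqrt n\cdot\poly(\frac{\log n}{\eps\phi})$. The answers do not depend on the order of the queries.
\item There is a partition $D_1,\dots,D_{h'},B'$ of $V$ with $h'\le k$, determined by $G$ and the parameters, such that:
\begin{enumerate}
\item If $\eps>\frac{\phi}{60k^2}$, then $h'=0$. Otherwise $h'\ge1$, and each $D_i$ is a $(\phi/2,\sqrt{\eps\phi})$-cluster. Moreover, $D_i$ occupies at least $4/5$ of a planted cluster $C_i$, and $e(D_i,V\setminus C_i)\le2\psi d|D_i|$.
\item With probability at least $1-1/n$, we have $h'\le h\le k$ and, after renumbering the labels,
\begin{equation}\label{eq:error}
\sum_{i\le h'}|P_i\triangle D_i|+\sum_{i>h'}|P_i|+|B|+|B'|=O\bigl(k\sqrt{\eps/\phi}\;n\bigr).
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}

The hypothesis is weaker than that of~\cite{Pen20}, where $\psi$ is a small constant times $\eps\phi/(k^3\log n)$. The conclusion departs from~\cite{Pen20} in one place. There the outer conductance of $D_i$ is claimed to be at most $\psi\sqrt{\phi/\eps}$, which is $O(1/\log n)$. \emph{That claim is false}, already for $k=1$, as we show in Appendix~\ref{app:counter}. The calculation behind it (in the proof of Lemma~3.3 there) omits the edges between $D_i$ and $C_i\setminus D_i$. Item~2(a) gives the claimed bound for all the other edges leaving $D_i$, and the bound $\sqrt{\eps\phi}$ when every edge is counted.

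\paragraph{Local reconstructor of graph cluster structure.}
A local reconstructor receives a vertex and returns its neighbors in a repaired graph $G'$. All answers must describe the same $G'$.

\begin{theorem}[Local Reconstructor]\label{thm:recon}
Let $k\ge1$, $\phi\in(0,1)$ and $\eps\in[\Omega(\phi/n),1]$. Given $n,d,k,\phi,\eps$ and access to an $\eps$-perturbation $G$ of a $(k,\phi,1)$-clusterable graph, one can provide access to a graph $G'$ on $V$ such that:
\begin{enumerate}
\item $G'$ has maximum degree at most $d+10$. With probability at least $1-1/n$, it has conductance $\Omega(\min\{1,\eps/\phi\}/\log n)$, and hence is $(k,\Omega(\frac{\eps\phi}{k^4\log n}),0)$-clusterable.
\item $G'$ arises from $G$ by adding $O(\min\{1,k\sqrt{\eps/\phi}\}\cdot n)$ edges.
\item $G'$ is a function of $G$, the parameters and the random tape.
\item The neighbors of a vertex in $G'$ are found in time $(1+\phi/\eps)\cdot\poly(\log n)$.
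\end{enumerate}
\end{theorem}

This implies the reconstruction theorem of~\cite{Pen20}, which has degree $d+16$, query time $\sqrt n\cdot\poly(\frac{k\log n}{\eps\phi})$, and a restriction on the outer conductance of the input. The clustering that certifies Item~1 has a single part, which the definition permits. The point is that the allowed number of edges suffices to tie the whole graph together at the required conductance. For $k=1$, the result does not subsume~\cite{KPS13}, where the conductance $\Omega(\phi^2/\log n)$ is independent of $\eps$.

\paragraph{Local mixing property on noisy clusterable graphs.}
One step of the lazy walk crosses each edge at the current vertex with probability $1/(2d)$, and otherwise stays put. Let $\av_v$ be the distribution of its endpoint when it starts at $v$ and its length is uniform in $\{0,\dots,t-1\}$. Let $\U_C$ be the uniform distribution on $C$.

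\begin{theorem}[Local Mixing]\label{thm:mix}
Let $D\subseteq C\subseteq V$ satisfy $\phi(G[D])\ge\phi>0$ and $\phi_G(C)\le\psi$. Let $0<\gamma<1$ and $t\ge\frac{80\log n}{\gamma\phi^2}$. Then all but at most $|C\setminus D|+t\psi|C|/\gamma$ vertices $v\in D$ satisfy
\[
\|\av_v-\U_C\|_{\TV}<\gamma+2|C\setminus D|/|D|.
\]
\end{theorem}

Nothing is assumed here about the graph outside $C$. The version in~\cite{Pen20} follows by substituting its parameters (Section~\ref{sec:mixproof}).

\subsection{Our Techniques}

The proof in~\cite{Pen20} first establishes mixing without noise, using the eigenvector structure theorem of~\cite{PSZ17}. It then forms the Markov chain induced on the clean vertices, shows that this chain is clusterable, and returns to the original walk through stopping rules~\cite{LW98}.

We work with the original walk throughout. Regard $\av_v$ as an electrical potential. Its total current is at most $1/t$, and current crosses a level cut in one direction only. The bound $1/t$ therefore still holds when we discard every edge outside a chosen set $D$, which is how the noise leaves the analysis. If $G[D]$ expands, so small a current forces the potential to be nearly constant on $D$ (Lemma~\ref{lem:flat}).

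For the oracle, call two vertices similar if $O(\sqrt n)$ walks from each are likely to share an endpoint. Near-constancy makes most pairs in a cluster similar, and a first moment bound makes most other pairs dissimilar. One threshold serves all cluster sizes, and no collision probability has to be estimated. A greedy choice of pivots then recovers the clusters. This replaces the reduced collision probabilities and the multiscale clique search of~\cite{Pen20}.

For the reconstructor, we join a random set of roots by an explicit expander and attach the small components to the roots. The graph is then covered by small connected sets, one for each root, and expansion follows by counting.

\subsection{Relation to Testing Expansion}

Collisions of random walks were introduced into expansion testing by Goldreich and Ron~\cite{GR00}, and into cluster testing in~\cite{CPS15}. The closest recent work is the tester of Peng and Shen~\cite{PS26} for a large induced expander. It uses the same basic test as our oracle, namely whether two lists of endpoints meet. Its analysis passes through the induced chain, its mixing time, Kac's formula and a stopping time. In our setting Lemma~\ref{lem:flat} takes the place of all four.

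The $\Omega(\sqrt n)$ lower bound for testing expansion is invoked in~\cite{Pen20} to argue that the reconstructor's query time is nearly optimal. Theorem~\ref{thm:recon} shows that this bound does not carry over to so small a target conductance.

\subsection{Other Related Work}

Lemma~\ref{lem:flat} adapts known ideas. Kelner and Maymounkov~\cite{KM11} proved an $\ell_1$ bound of the same order for electrical potentials when the whole graph is an expander (see also~\cite{FKPS24}). Andersen and Chung~\cite{AC07} used the flow across level cuts to study PageRank. We apply this reasoning to an induced subgraph of an arbitrary graph, in the form of a double count.

Pivots come from correlation clustering~\cite{ACN08,BGK13}. Our reconstructor follows the connectivity reconstructor of Campagna, Guo and Rubinfeld~\cite{CGR13} in electing leaders of small components and grouping vertices into blocks. We connect the blocks by an expander rather than a path. Explicit expanders were already used for repair in~\cite{KPS13,Pen20}, and cutting a graph into connected pieces to prove expansion appears in Krivelevich, Reichman and Samotij~\cite{KRS15}. The later spectral oracles~\cite{GKLMS21,SP23,KKW26} allow larger outer conductance, but their guarantees do not cover this adversarial noise.

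\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects the basic lemmas. Sections~\ref{sec:oracle} and~\ref{sec:recon} treat the oracle and the reconstructor. Section~\ref{sec:mix} proves Lemma~\ref{lem:flat} and Theorem~\ref{thm:mix}, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

Vectors are rows, $\one_X$ is the indicator of $X$, $x(X)=\sum_{v\in X}x(v)$, and $z_+=\max\{z,0\}$. We abbreviate $\delta=\eps/\phi$.

\paragraph{Random walks on $G$.}
Let $P$ be the transition matrix of the lazy walk, and let $A=\frac1t\sum_{\ell<t}P^\ell$, so that $\av_v=\one_{\{v\}}A$. Both matrices are symmetric and doubly stochastic. The next lemma is our main tool, and Section~\ref{sec:flatproof} proves it from first principles.

\begin{lemma}[Flatness]\label{lem:flat}
Let $\phi(G[D])\ge\phi>0$, let $x$ be a nonnegative vector on $V$, and put $y=xA$ and $\bar y=y(D)/|D|$. Then
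\[
\sum_{v\in D}(\bar y-y(v))_+=\sum_{v\in D}(y(v)-\bar y)_+\le\frac{8\log n}{t\phi^2}\,\|x\|_1 .
\]
\end{lemma}

We also need the standard escape bound (cf.~\cite{ST13}): if $\phi_G(C)\le\psi$, then $(\one_CP^\ell)(V\setminus C)\le\ell\psi|C|/2$. Indeed, all entries of $\one_CP^j$ are at most $1$, so each step sends mass at most $1/(2d)$ outward along each of the at most $\psi d|C|$ boundary edges. Averaging over $\ell$ gives
\begin{equation}\label{eq:escape}
(\one_CA)(V\setminus C)\le t\psi|C|/2,\qquad(\one_CA^2)(V\setminus C)\le t\psi|C|.
\end{equation}

\paragraph{Cores of the planted clusters.}
The following is a form of expander pruning (cf.~\cite{SW19,Pen20}).

\begin{lemma}\label{lem:core}
In an $\eps$-perturbation of a $(k,\phi,\psi)$-clusterable graph, each planted cluster $C$ has a subset $D$, its \emph{core}, such that $e(D,C\setminus D)\le\eps dn$, and either $D=\emptyset$ or $\phi(G[D])\ge\phi/2$. At most $10\delta n$ vertices lie outside the cores.
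\end{lemma}

\begin{proof}
Suppose $\mu\phi d$ edges were deleted inside $C$. The values of $\mu$ sum to at most $\delta n$ over all clusters, and
\begin{equation}\label{eq:almost}
e(X,C\setminus X)\ge\phi d(|X|-\mu)\qquad\text{for }X\subseteq C,\ |X|\le|C|/2 .
\end{equation}
Let $W\subseteq C$ be a largest set with $|W|\le|C|/2$ and $e(W,C\setminus W)\le\phi d|W|/2$. By~\eqref{eq:almost}, $|W|\le2\mu$, and so $e(W,C\setminus W)\le\mu\phi d\le\eps dn$. If $\phi(G[C\setminus W])\ge\phi/2$, take $D=C\setminus W$.

Otherwise $C\setminus W$ splits into sets $X,Y$ with $0<|X|\le|Y|$ and $e(X,Y)<\phi d|X|/2$. Then $e(W\cup X,Y)\le\phi d(|W|+|X|)/2$, so the maximality of $W$ forces $|Y|<|C|/2$. Applying~\eqref{eq:almost} to $Y$ gives $|Y|-\mu\le(|W|+|X|)/2\le\mu+|Y|/2$. Hence $|Y|\le4\mu$ and $|C|\le10\mu$, and we take $D=\emptyset$. In both cases $|C\setminus D|\le10\mu$.
\end{proof}

\section{Robust Clustering Oracle}\label{sec:oracle}

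Set
\[
t=\Bigl\lceil\frac{512\log n}{\phi^2}\Bigr\rceil,\quad M=\lceil100\sqrt n\,\rceil,\quad
\beta=5000\sqrt\delta,\quad s=\Bigl\lceil\frac3\beta\ln(6n^2)\Bigr\rceil .
\]
The oracle looks at $G$ only through the following test.

\algbox{\Similar$(u,v)$}{
A \emph{trial} draws $M$ independent samples from $\av_u$ and $M$ from $\av_v$, and succeeds if some vertex occurs in both lists. Run $\lceil8\ln(2n^3)\rceil$ independent trials, and accept if at least half succeed.}

All calls reuse the same random bits, so the set $\Gamma(u)=\{v:\Similar(u,v)\text{ accepts}\}$ is well defined. For a list $S$ of vertices, let $\rho(X,Y)$ be the fraction of its entries that lie in $X\triangle Y$. This is a pseudometric on subsets of $V$. When a vertex $u$ appears as an argument of $\rho$, it stands for $\Gamma(u)$.

\algbox{\textbf{The preprocessing phase}}{
\begin{enumerate}
\item If $50\beta k>1$, stop. Every vertex will receive the label $1$.
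\item Draw a list $S$ of $s$ independent uniform vertices, and run \Similar\ on all ordered pairs from $S$.
\item Call an entry $r$ of $S$ \emph{dense} if more than $2\beta s$ entries $x$ satisfy $\rho(r,x)\le4\beta$.
\item Greedily pick a maximal family $r_1,\dots,r_h$ of dense entries with pairwise distances greater than $12\beta$. These are the \emph{pivots}.
\end{enumerate}}

\algbox{\textbf{The query phase:} \textsc{WhichCluster}$(v)$}{
Run \Similar$(v,x)$ for every $x$ in $S$. Return the first $i$ with $\rho(v,r_i)\le8\beta$, or \textbf{Outlier} if there is none.}

\subsection{The Analysis of the Oracle}

Fix the planted clusters and their cores by some rule that depends only on $G$ and the parameters. Let $C(v)$ be the planted cluster containing $v$. The perturbation does not touch edges between clusters, so each planted cluster has outer conductance at most $\psi$ in $G$. Note that $t\psi\le513\delta$.

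\paragraph{The test is right on most pairs.}
Call $v$ \emph{good} if $\av_v$ gives mass at least $1/2$ to the core of $C(v)$. Let $\pi(u,v)$ be the probability that one trial succeeds.

\begin{lemma}\label{lem:collide}
If $u$ and $v$ are good and $C(u)=C(v)$, then $\pi(u,v)\ge3/4$.
\end{lemma}

\begin{proof}
Let $D$ be the core of their cluster. The mean of $\av_u$ on $D$ is at least $1/(2|D|)$. By Lemma~\ref{lem:flat} with conductance $\phi/2$, the total shortfall below this mean is at most $1/16$. So $\av_u(w)<1/(4|D|)$ for at most $|D|/4$ vertices $w\in D$, and the same holds for $\av_v$. The remaining vertices form a set $T$ with $|T|\ge|D|/2$, and $\av_u,\av_v\ge\U_T/8$ entrywise.

We may thus regard each sample as being, with probability $1/8$, a \emph{clean} sample drawn from $\U_T$. Let $X$ count the pairs of equal clean samples, one from each list. Each of the $M^2$ pairs is counted with probability $q=1/(64|T|)$. Two distinct pairs that share a sample are both counted with probability $8q^2$, and disjoint pairs are independent. Hence $\operatorname{Var}X\le M^2q+16M^3q^2$, and Chebyshev's inequality gives
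\[
\Pr[X=0]\le\frac{64|T|}{M^2}+\frac{16}{M}<\frac14.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pairs}
With probability at least $1-\frac1{2n}$, we have $\sum_{u\in V}|\Gamma(u)\triangle C(u)|\le\beta^2n^2$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality and a union bound over the $n^2$ ordered pairs, with the stated probability the test accepts all pairs with $\pi\ge3/4$ and rejects all pairs with $\pi\le1/4$. Assume that it does.

For a planted cluster $C$ with core $D$, double stochasticity and~\eqref{eq:escape} give
\[
\sum_{v\in C}\av_v(V\setminus D)\le|C\setminus D|+t\psi|C|/2 .
\]
By Markov's inequality and Lemma~\ref{lem:core}, at most $20\delta n+t\psi n\le533\delta n$ vertices of $G$ are not good. By Lemma~\ref{lem:collide}, at most $1066\delta n^2$ pairs within clusters are rejected.

For any pair, $\pi(u,v)\le M^2\langle\av_u,\av_v\rangle=M^2A^2(u,v)$. By~\eqref{eq:escape}, the entries $A^2(u,v)$ with $C(u)\ne C(v)$ sum to at most $t\psi n$. So at most $4M^2t\psi n\le2.1\cdot10^7\delta n^2$ such pairs are accepted. The two counts add up to less than $\beta^2n^2$.
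\end{proof}

\paragraph{The pivots find the large clusters.}
Call $v$ \emph{typical} if $|\Gamma(v)\triangle C(v)|\le\beta n$, and call a planted cluster \emph{large} if it has at least $50\beta n$ vertices.

\begin{lemma}\label{lem:pivots}
Suppose $50\beta k\le1$. With probability at least $1-1/n$, at most $\beta n$ vertices are atypical, $h\le k$, and the large clusters have distinct labels such that every typical vertex of a large cluster receives the label of that cluster.
\end{lemma}

\begin{proof}
Fix random bits for \Similar\ that satisfy Lemma~\ref{lem:pairs}. Then at most $\beta n$ vertices are atypical. Apply Chernoff's bound to the independent sample $S$. Except with probability $3ne^{-\beta s/3}\le\frac1{2n}$:
\begin{enumerate}[label=(\roman*)]
\item $\rho(v,C(v))\le2\beta$ for every typical $v\in V$;
\item at most $2\beta s$ entries of $S$ are atypical;
\item each large cluster contains more than $25\beta s$ entries, and so has distance more than $25\beta$ from every other planted cluster.
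\end{enumerate}
By (ii), every pivot $r$ is within $4\beta$ of a typical vertex. By (i), it is within $6\beta$ of some planted cluster, which we call $C_r$. Pivots are more than $12\beta$ apart, so $r\mapsto C_r$ is injective, and $h\le k$.

Let $C$ be large. It contains more than $23\beta s$ typical entries. They are within $4\beta$ of each other, so they are dense, and by maximality one of them is within $12\beta$ of a pivot $r$. Thus $\rho(C,C_r)\le(2+12+6)\beta$, and (iii) gives $C_r=C$.

Every typical $v\in C$ is now within $8\beta$ of $r$. If it is within $8\beta$ of a pivot $r'$, then $\rho(C,C_{r'})\le16\beta$, so $C_{r'}=C$ and $r'=r$. Hence $v$ receives the label of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
A call to \Similar\ costs $\sqrt n\,\phi^{-2}\poly(\log n)$. Preprocessing makes $s^2$ calls, a query makes $s$, and the remaining work is polynomial in $s$. Each answer is a function of the queried vertex, $G$ and the tape. This proves Item~1.

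If $\delta>\frac1{60k^2}$, let $h'=0$. Otherwise let $C_1,\dots,C_{h'}$ be the large clusters when $50\beta k\le1$, and one largest planted cluster when $50\beta k>1$. Some cluster has at least $n/k$ vertices, so $h'\ge1$. Let $D_i$ be the core of $C_i$, and let $B'$ consist of all other vertices.

In either case $|C_i|\ge7\sqrt\delta\,n$, because $1/k\ge\sqrt{60\delta}$. As $\delta\le1/60$, we get $|C_i\setminus D_i|\le10\delta n\le|C_i|/5$. So $D_i$ is nonempty, $\phi(G[D_i])\ge\phi/2$, and $|D_i|\ge5\sqrt\delta\,n$. Also $e(D_i,V\setminus C_i)\le\psi d|C_i|\le2\psi d|D_i|$. Since $\psi\le\eps\phi\le\sqrt{\eps\phi}/7$,
\[
\phi_G(D_i)\le2\psi+\frac{\eps n}{|D_i|}\le\frac27\sqrt{\eps\phi}+\frac15\sqrt{\eps\phi}\le\sqrt{\eps\phi}.
\]
This proves Item~2(a).

Each vertex contributes at most $2$ to the left side of~\eqref{eq:error}. If $50\beta k>1$, then $h'\le h=1$ and the sum is at most $2n<100\beta kn$. Otherwise apply Lemma~\ref{lem:pivots} and renumber the labels so that $C_i$ has label $i$. Then $h'\le h\le k$, and the typical vertices of $D_1,\dots,D_{h'}$ contribute nothing. Any other vertex is atypical, or outside the cores, or in a cluster that is not large. There are at most $(\beta+10\delta+50\beta k)n=O(k\sqrt\delta\,n)$ of these, which proves Item~2(b).
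\end{proof}

\section{The Local Reconstruction Algorithm}\label{sec:recon}

\paragraph{Explicit expanders.}
We use the Margulis--Gabber--Galil graphs, with loops and repeated edges removed.

\begin{fact}[\cite{GG81}; see {\cite[Section 8]{HLW06}}]\label{fact:gg}
There is a constant $\eta>0$ such that for every $m\ge1$ there is a graph $H_m$ on $m^2$ vertices, of maximum degree at most $8$, in which every set $X$ of at most $m^2/2$ vertices has at least $\eta|X|$ boundary edges. The neighbors of a vertex can be computed in time $\poly(\log(2m))$.
\end{fact}

Let $p=\min\{1,\sqrt\delta\}$ and $m=\max\{1,\lfloor\sqrt{pn}\rfloor\}$, so that $pn/4\le m^2\le n$. Divide $V=\{1,\dots,n\}$ into $m^2$ intervals $V_i$ of nearly equal length, called \emph{blocks}. Each has at most $b=\lceil n/m^2\rceil\le5/p$ vertices. Put $L=\lceil2b\ln n\rceil$, and call a component of $G$ \emph{small} if it has fewer than $L$ vertices.

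\algbox{\textbf{The graph $G'$}}{
\begin{enumerate}
\item In each block $V_i$, independently pick a uniform vertex $r_i$, the \emph{root}.
\item \emph{Mark} every root, and the least vertex of every small component.
\item Add to $G$ a path through the marked vertices of each block, in increasing order.
\item Add a copy of $H_m$ on the roots.
\end{enumerate}}

\subsection{Analysis of the Local Reconstruction Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:recon}]
Item~3 is clear, and degrees grow by at most $2+8$. To find the new neighbors of a vertex, we need the marks in its block and at most eight other roots. The marks are found by at most $b$ breadth-first searches, each stopped at $L$ vertices. As $bL=O(p^{-2}\log n)$, Item~4 follows.

The unperturbed graph has at most $k$ components, and each deletion creates at most one more. So we add at most $4m^2+\min\{n,k+\eps dn\}$ edges. This is $O(n)$. It is also $O(k\sqrt\delta\,n)$, because $\sqrt\delta\,n=\Omega(\sqrt n)$ and $\eps\le\sqrt\delta$. This proves Item~2.

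It remains to bound the conductance. For the analysis only, partition $V$ into \emph{pieces} that are connected in $G$. Each small component is one piece. In any other component, take a rooted spanning tree, and repeatedly cut off a minimal subtree (a vertex with its remaining descendants) having at least $L$ vertices. Such a subtree has at most $dL$ vertices. When fewer than $L$ vertices remain, merge them with the last subtree removed. These pieces have between $L$ and $(d+1)L$ vertices.

A piece $Q$ with $|Q|\ge L$ contains no root with probability
\[
\prod_i\Bigl(1-\frac{|Q\cap V_i|}{|V_i|}\Bigr)\le e^{-L/b}\le n^{-2}.
\]
So with probability at least $1-1/n$, every piece contains a marked vertex. Choose one in each piece. Let $T_i$ consist of the marked vertices of $V_i$, together with all pieces whose chosen vertex lies in $V_i$. Then $T_i$ contains $r_i$, is connected in $G'$, and has at most $(d+2)bL$ vertices. Every vertex lies in one or two of the sets $T_i$.

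Consider a cut of $G'$ with $c$ edges, and let $X$ be a side containing at most half of the roots. By Fact~\ref{fact:gg}, $X$ contains at most $c/\eta$ roots. A set $T_i$ that meets both sides contains a cut edge, so there are at most $2c$ such sets. Every other $T_i$ that meets $X$ has its root in $X$. Therefore
\[
|X|\le(2+1/\eta)\,c\cdot(d+2)bL=O(c\,p^{-2}\log n).
\]
The smaller side of the cut obeys the same bound, so $\phi(G')=\Omega(p^2/\log n)$. Finally, $p^2=\min\{1,\eps/\phi\}\ge\eps\phi/k^4$, and $V$ has outer conductance $0$. This proves Item~1.
\end{proof}

\section{Local Mixing Property of Random Walks: Proof of Theorem~\ref{thm:mix}}\label{sec:mix}

\subsection{Averaged Walks Are Flat on Induced Expanders}\label{sec:flatproof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
The two sums are equal because $\bar y$ is the mean. We may assume that $\|x\|_1=1$ and $N=|D|\ge2$, so that $\phi\le1$. By telescoping, $y(I-P)=(x-xP^t)/t$. Summing the coordinates in any set $W\subseteq V$ gives
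\begin{equation}\label{eq:flux}
\sum_{uv\in E:\ u\in W,\ v\notin W}\bigl(y(u)-y(v)\bigr)\le\frac{2d}{t}.
\end{equation}
Sort $V$ by decreasing $y$, and let $v_1,\dots,v_N$ be the vertices of $D$ in this order. For $1\le i<N$, put
\[
S_i=\{v_1,\dots,v_i\},\qquad g_i=y(v_i)-y(v_{i+1})\ge0,\qquad w_i=\min\{i,N-i\},
\]
and let $F_i$ be the set of edges between $S_i$ and $D\setminus S_i$.

Apply~\eqref{eq:flux} to the initial segment of $V$ that ends at $v_j$. Every term is nonnegative, so we may keep only the edges in $F_j$. The drop of $y$ along such an edge is the sum of $g_i$ over those $i$ for which the edge lies in $F_i$. Hence
\begin{equation}\label{eq:double}
\sum_ig_i\,|F_i\cap F_j|\le\frac{2d}t\qquad(1\le j<N).
\end{equation}
Expansion gives $|F_i|\ge\phi dw_i$, and every edge of $F_i\setminus F_j$ has an end in $S_i\triangle S_j$. Thus $|F_i\cap F_j|\ge d(\phi w_i-|i-j|)_+$. Any integer $j$ with $|i-j|<\phi w_i$ satisfies $1\le j<N$ and $w_j\le2w_i$. Also, if $z\ge0$ has fractional part $f$, then $\sum_{r\in\mathbb Z}(z-|r|)_+=z^2+f-f^2\ge z^2$. It follows that
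\[
\sum_j\frac{|F_i\cap F_j|}{w_j}\ge\frac{d(\phi w_i)^2}{2w_i}=\frac{d\phi^2w_i}2 .
\]
Divide~\eqref{eq:double} by $w_j$ and sum over $j$. Since $\sum_j1/w_j\le2\log N$, we obtain
\[
\sum_ig_iw_i\le\frac{8\log n}{t\phi^2}.
\]
Finally, on $D$ we have $y-\bar y\one_D=\sum_ig_i(\one_{S_i}-\frac iN\one_D)$, and the positive entries of the $i$-th bracket sum to $i(1-i/N)\le w_i$.
\end{proof}

\subsection{From Flatness to Mixing}\label{sec:mixproof}

We apply the lemma twice: once to the noisy part of the cluster, and once to the starting vertex.

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $Y=C\setminus D$. By the choice of $t$, the bound in Lemma~\ref{lem:flat} is at most $\frac\gamma{10}\|x\|_1$. Take $x=\one_Y$. Since $A$ is symmetric, $y(v)=\av_v(Y)$, and $\bar y\le|Y|/|D|$. So all but at most $|Y|$ vertices $v\in D$ satisfy $\av_v(Y)\le|Y|/|D|+\gamma/10$. By~\eqref{eq:escape} and Markov's inequality, all but at most $t\psi|C|/\gamma$ vertices $v\in D$ satisfy $\av_v(V\setminus C)\le\gamma/2$.

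Let $v$ satisfy both bounds, and take $x=\one_{\{v\}}$. The mean of $\av_v$ on $D$ is at most $1/|D|$, so
\[
\|\av_v-\U_D\|_{\TV}=\av_v(V\setminus D)+\sum_{w\in D}\Bigl(\av_v(w)-\frac1{|D|}\Bigr)_+
\le\frac{|Y|}{|D|}+\frac\gamma{10}+\frac\gamma2+\frac\gamma{10}.
\]
Adding $\|\U_D-\U_C\|_{\TV}=|Y|/|C|$ completes the proof.
\end{proof}

\paragraph{Recovering the original statement.}
The hypotheses in~\cite{Pen20} give $0<\eps<1$, $|C\setminus D|\le\eps n$, $|D|\ge3\sqrt\eps\,n$, $t=\lceil\frac{120\log n}{\gamma\phi^2}\rceil$ and $\psi\le\frac{a\eps\gamma^4\phi^2}{k^3\log n}$ for a small constant $a$. Then $|C\setminus D|\le\sqrt\eps\,|D|/3$, and $t\psi|C|/\gamma\le\eps|D|$ once $a\le1/200$. So all but $4\sqrt\eps\,|D|$ vertices $v\in D$ satisfy $\|\av_v-\U_C\|_{\TV}<\gamma+\sqrt\eps$, which is the conclusion stated there. The same deduction works if $t$ and $\psi$ are defined with natural logarithms.

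\section{Conclusions}\label{sec:concl}

A bound on the current across level cuts is enough to analyze random walks on noisy clusterable graphs, and the reconstruction guarantee of~\cite{Pen20} needs only connectivity. Our proofs keep the factor $\log n$ in both algorithmic theorems. In the oracle it comes from the harmonic sum in Lemma~\ref{lem:flat}, and in the reconstructor from the need to hit every piece. It would be interesting to find an equally simple reconstructor, for general $k$, whose inner conductance does not deteriorate as $\eps$ tends to zero.

\appendix
\section{A Counterexample to the Original Outer Conductance Bound}\label{app:counter}

When $\eps\le\phi/(60k^2)$, Theorem~1.3 of~\cite{Pen20} asserts that $G$ has a $(\phi/2,O(1/\log n))$-cluster. The following example satisfies its hypotheses and has no such set.

\begin{proposition}
Let $d=18$, $\phi=1/4$ and $\eps=10^{-3}$. For infinitely many $n$, there is an $\eps$-perturbation $G$ of a $(1,\phi,0)$-clusterable graph in which every nonempty set $D$ with $\phi(G[D])\ge\phi/2$ has $\phi_G(D)\ge1/20000$.
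\end{proposition}

\begin{proof}
Let $G^*$ be an $18$-regular graph on $n\ge10^4$ vertices whose second largest adjacency eigenvalue is at most $2\sqrt{17}$; infinitely many exist~\cite{LPS88}. Its conductance is at least $(18-2\sqrt{17})/36>1/4$. A ball of radius $2$ has at most $325$ vertices, so we can greedily choose a set $Z$ of $\lfloor\eps n\rfloor$ vertices at pairwise distance at least $3$. Obtain $G$ by deleting all but one edge at each vertex of $Z$.

In $G^*$, each vertex has at most one neighbor in $Z$. So every $X\subseteq V\setminus Z$ with $|X|\le n/2$ satisfies
\begin{equation}\label{eq:counter}
e\bigl(X,V\setminus(X\cup Z)\bigr)\ge(\phi d-1)|X|\ge|X|.
\end{equation}
Let $\phi(G[D])\ge1/8$. If $|D|=1$, then $\phi_G(D)\ge1/18$, as no vertex is isolated. If $|D|\ge2$, then $D$ avoids $Z$, because a vertex of degree one would give $\phi(G[D])\le1/18$. For $|D|\le n/2$, inequality~\eqref{eq:counter} now gives $\phi_G(D)\ge1/18$.

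For $|D|>n/2$, put $X=V\setminus(D\cup Z)$. By~\eqref{eq:counter}, $e(X,D)\ge|X|$. The surviving edges at $Z$ have distinct other ends, so $e(Z,D)\ge|Z|-|X|$. Hence $\phi_G(D)\ge|Z|/(18n)\ge1/20000$.
\end{proof}

\end{document}
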